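\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,euscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\teD}{\tilde{\EuScript{D}}}
\newcommand{\TT}{\hat{C}(T_{10})}
\newcommand{\allone}{\mathbf{1}}
\newcommand{\allzero}{\mathbf{0}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Triply even codes of length $48$]
{A computer-free classification of maximal triply even codes of length $48$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94B05, 05E30, 51E20}
\keywords{triply even code, divisible code, doubling, triangular graph}

\begin{document}

\begin{abstract}
Betsumiya and Munemasa proved by a computer enumeration that there are
ten maximal triply even binary codes of length $48$ up to equivalence:
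the generalized doublings of the nine doubly even self-dual codes of
length $24$, and one code built from the triangular graph $T_{10}$.
We give a short proof by hand, based on the geometry of the codewords of
weights $8$ and $16$. The list of self-dual codes of length $24$ is
needed only for the final count.
\end{abstract}

\maketitle

\section{Introduction}

A binary linear code is called doubly even if all its weights are
multiples of $4$, and triply even if they are multiples of $8$.
Triply even codes entered the theory of vertex operator algebras through
the Virasoro frames of the moonshine module \cite{DGH}. Lam and Yamauchi
\cite{LY} showed that the $\frac1{16}$-codes of holomorphic framed
vertex operator algebras of central charge $24$ are precisely the triply
even codes of length $48$ containing the all-ones vector. Betsumiya and
Munemasa \cite{BM} determined the maximal ones: each is the generalized
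doubling $\teD(C)$ of a doubly even self-dual code $C$ of length $24$,
or a $9$-dimensional code $\TT$. Their theorem underlies the
classification of these vertex operator algebras by Lam and Shimakura
\cite{LS1,LS2}.

The proof in \cite{BM} splits a code along a word of weight $24$.
A {\sc Magma} program then lists the $1282$ doubly even codes which can
serve as the halves, glues them in pairs, and tests the results for
maximality. More recently Wills, Jain and Singh \cite{WJS}, continuing
work of Nezami and Haah \cite{NH}, enumerated the related unital
triorthogonal spaces up to length $54$, again by computer. We know of no
earlier proof of the theorem of \cite{BM} that avoids machine
computation.

Our aim is to give such a proof. We regard the coordinates of a maximal
code as points of an affine space over $\FF_2$. If these points can be
matched in pairs with a common difference, the code is a doubling.
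If not, Fourier inversion produces many words of weight $8$ or $16$.
Unless the code is a direct sum, two of these words have weight $16$ and
arrange half of the coordinates in a $3\times8$ array. A second Fourier
inversion shows that a certain graph on the eight columns of the array
is a star, and the star determines $\TT$.

The two constructions and their maximality are due to Betsumiya and
Munemasa. We reprove what we need about them, and use no result of
\cite{BM}. The description of divisible codes by multisets of points is
standard \cite{Kurz}. We borrow the word ``cylinder'' from that subject
\cite{KM}, and pairs of points with a fixed difference also drive the
search in \cite{WJS}. The plan of recovering a structure from its short
vectors follows Venkov's treatment of the Niemeier lattices \cite{Venkov}
and its analogue for doubly even codes, due to Koch (see \cite{EK}).
Triply even codes spanned by words of weight $8$ were classified by
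Kiermaier and Kurz \cite{KK}. The proof of
Proposition~\ref{prop:exists} contains a small piece of that analysis,
which we carry out directly.

Section~\ref{sec:constructions} describes the codes occurring in the
classification and lists the classical results we quote.
Section~\ref{sec:points} sets up the geometry and disposes of doublings
and direct sums. In Section~\ref{sec:roots} we show that every remaining
code has a word of weight $16$ of a special kind, and in
Section~\ref{sec:array} we deduce that the code is $\TT$. The
classification is stated and completed in Section~\ref{sec:classification}.

\section{Two constructions of maximal triply even codes}
\label{sec:constructions}

All codes are binary and linear. We identify a vector with its support,
so that $|x|$ is the weight of $x$ and $x\cap y$ is the coordinatewise
product. The all-ones vector is $\allone$. Let $D$ be a triply even code.
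The identity $|x+y|=|x|+|y|-2|x\cap y|$ gives
\begin{equation}\label{eq:meet}
|a\cap b|\equiv0\pmod4,\qquad |a\cap b\cap c|\equiv0\pmod2
\qquad(a,b,c\in D).
\end{equation}
It also shows that $\langle D,x\rangle$ is triply even if and only if
\begin{equation}\label{eq:max}
|x|\equiv0\pmod8,\qquad |x\cap d|\equiv0\pmod4\quad(d\in D).
\end{equation}
Thus $D$ is \emph{maximal}, that is, lies in no larger triply even code
of the same length, exactly when it contains every $x$ satisfying
\eqref{eq:max}.

We quote four classical results.
\begin{itemize}
\item[(R1)] A doubly even self-dual code has length divisible by $8$,
and every doubly even code of such a length lies in a doubly even
self-dual code \cite{MST}.
\item[(R2)] Up to equivalence, the only doubly even self-dual code of
length $8$ is the code $e_8$ of affine functions on $\FF_2^3$. Those of
length $16$ are $e_8\oplus e_8$ and
$d_{16}^+=\{(x|x),\,(x|x+\allone)\mid x\in\FF_2^8,\ |x|\text{ even}\}$
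\cite{Pless}.
\item[(R3)] A weight-preserving linear map from a code of length $n$
into $\FF_2^n$ is induced by a permutation of the coordinates
(MacWilliams; see \cite[Section~7.9]{HP}).
\item[(R4)] There are nine doubly even self-dual codes of length $24$ up
to equivalence: $e_8^{\oplus3}$, $d_{16}^+\oplus e_8$, and seven
indecomposable codes with $0$, $6$, $12$, $18$, $24$, $30$ and $66$
words of weight $4$, respectively \cite{PS}.
\end{itemize}

\begin{dfn}
For a doubly even self-dual code $C$, put
\begin{align*}
R(C)&=\{r\mid r\cap x\in C\text{ for all }x\in C\},\\
\teD(C)&=\{(x|x+r)\mid x\in C,\ r\in R(C)\}.
\end{align*}
We call $\teD(C)$ the \emph{generalized doubling} of $C$.
\end{dfn}

The space $R(C)$ is spanned by the supports of the indecomposable
components of $C$. Hence $\allone\in R(C)\subset C$, the weights in
$R(C)$ are divisible by $8$, and
\begin{equation}\label{eq:sum}
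\teD(C_1\oplus C_2)\cong\teD(C_1)\oplus\teD(C_2).
\end{equation}
In \cite{BM} the place of $R(C)$ is taken by the set of $r\in C$ of
weight divisible by $8$ which meet every word of $C$ in a multiple of
$4$ coordinates. This is the same set, because the last condition gives
$r\cap x\in C^\perp=C$ for all $x\in C$.

\begin{dfn}
Take as coordinates the $45$ edges of the complete graph on
$\{1,\dots,10\}$ and three further elements. For a set $S$ of vertices,
let $\delta(S)$ be the set of edges with exactly one end in $S$. Put
\[
\TT=\langle\allone\rangle+\{\delta(S)\mid |S|\text{ even}\}.
\]
\end{dfn}

The map $\delta$ is linear and $|\delta(S)|=|S|(10-|S|)$. The vectors
$\delta(S)$ with $|S|=2$ are the rows of the adjacency matrix of the
triangular graph $T_{10}$, padded with three zeros. The code $\TT$ has
length $48$ and dimension $9$.

\begin{prop}\label{prop:examples}
The codes $\teD(C)$ and $\TT$ are maximal triply even codes.
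\end{prop}
\begin{proof}
The weight of $(x|x+r)$ is $2|x|+|r|-2|x\cap r|$, so $\teD(C)$ is triply
even. Suppose that $\langle\teD(C),(a|b)\rangle$ is triply even. By
\eqref{eq:meet}, the vector $(a|b)$ is orthogonal to $(x|\allzero)$,
$(\allzero|x)$ and $(x\cap y\,|\,x\cap y)$ for all $x,y\in C$, since each
of these is the intersection of two words of $\teD(C)$. As $C=C^\perp$,
we get $a,b\in C$ and $a+b\in R(C)$. Thus $(a|b)\in\teD(C)$.

The formula for $|\delta(S)|$ shows that $\TT$ is triply even. Suppose
that $\langle\TT,x\rangle$ is triply even. Every $4$-cycle has the form
$\delta(S)\cap\delta(S')$ with disjoint pairs $S,S'$, so $x$ meets it
evenly. Choose $S$ so that $x+\delta(S)$ has no edge at the vertex $10$.
The $4$-cycles through that vertex show that $x+\delta(S)$ contains all
or none of the edges on $\{1,\dots,9\}$. So the edges of $x$ form a cut
or the complement of a cut. After adding a word of $\TT$, we may assume
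that they form $\delta(\{1\})$ or $\emptyset$. In the first case
$|x\cap\delta(\{2,3\})|=2$, contrary to \eqref{eq:max}. In the second
case $|x|\le3$, and so $x=\allzero$.
\end{proof}

\section{Maximal triply even codes as multisets of points}
\label{sec:points}

From now on $D$ is a maximal triply even code of length
$n\in\{16,32,48\}$. By \eqref{eq:max} it contains $\allone$. Let $D^*$
be the space of linear forms on $D$, write $d(p)$ for the value of
$p\in D^*$ at $d\in D$, and put
\[
H=\{p\in D^*\mid\allone(p)=1\},\qquad H_0=\{v\in D^*\mid\allone(v)=0\}.
\]
Then $H$ is an affine space with translation space $H_0$, and the
codewords are exactly the affine functions on $H$. A \emph{$k$-flat} is
an affine subspace of $H$ of dimension $k$.

Each coordinate of $D$ is a point of $H$, so the coordinates form a
multiset $X$ of $n$ points. For any multiset $S$ in $H$, we write
$d\cap S$ and $S\setminus d$ for its parts on which $d=1$ and $d=0$.
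We identify the codeword $d$ with $d\cap X$. In particular, a codeword
contains each of its points with the same multiplicity as $X$ does.

\begin{dfn}
A multiset in $H$ is a \emph{cylinder with direction} $v\in H_0$ if it
can be partitioned into pairs $\{p,p+v\}$. We allow $v=0$, in which case
the condition says that all multiplicities are even.
\end{dfn}

Let $S$ be a cylinder with direction $v$, and let $d\in D$. If $d(v)=1$,
then $d\cap S$ consists of one point from each pair. If $d(v)=0$, then
$d\cap S$ is a cylinder with direction $v$. In particular, a nonzero
codeword which is a cylinder vanishes at its direction.

\begin{lem}\label{lem:reduce}
\begin{enumerate}
\item If $X$ is a cylinder, then $D\cong\teD(C)$ for a doubly even
self-dual code $C$.
\item If a proper submultiset $S$ of $X$ has $16$ points and
$|d\cap S|\equiv0\pmod8$ for all $d\in D$, then $D$ is the direct sum of
maximal triply even codes of lengths $16$ and $n-16$.
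\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $v$ be a direction of $X$, and order the coordinates so that the
pairs are $\{i,i+n/2\}$. The words vanishing at $v$ have the form
$(x|x)$, where $x$ runs through a doubly even code. By (R1), this code
lies in a doubly even self-dual code $C$. If $v\ne0$, take a word with
value $1$ at $v$. After interchanging coordinates within pairs, this word
is $(\allone|\allzero)$. In either case $D\subset\teD(C)$, and equality
holds by maximality.

(ii) The restrictions of $D$ to $S$ and to its complement are triply
even, and their direct sum contains $D$. By maximality it equals $D$,
and both summands are maximal.
\end{proof}

We call $D$ \emph{exceptional} if neither hypothesis of
Lemma~\ref{lem:reduce} holds. In that case $X$ contains no $4$-flat,
since a $4$-flat is a cylinder and meets every codeword in $0$, $8$ or
$16$ points.

\section{Codewords of weights $8$ and $16$}\label{sec:roots}

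An \emph{octad} is a codeword of weight $8$. A codeword of weight $16$
is \emph{irreducible} if it contains no octad. Otherwise it is the sum
of two disjoint octads.

\begin{lem}\label{lem:shape}
\begin{enumerate}
\item If a submultiset of $X$ consists of four pairs $\{p_i,p_i+v\}$
with $p_1+p_2+p_3+p_4=0$, then it is an octad.
\item An octad is a $3$-flat or a cylinder with direction $0$.
\item An irreducible word is a cylinder, and its direction is unique.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A word $d$ with $d(v)=1$ contains four of the eight points. A word
with $d(v)=0$ contains an even number of the four pairs. So
\eqref{eq:max} holds.

(ii) By \eqref{eq:meet}, the restriction of $D$ to any codeword is doubly
even. By (R1) and (R2), the points of an octad can therefore be indexed
by $\FF_2^3$ so that every codeword restricts to an affine function.
The indexing is then an affine map $\FF_2^3\to H$. Either it is
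injective, or all its fibres have even size.

(iii) The restriction of $D$ to an irreducible word $c$ lies in a copy of
$e_8\oplus e_8$ or $d_{16}^+$. In the first case the support of either
summand satisfies \eqref{eq:max} and is an octad, which is excluded. In
the second case $c$ splits into eight pairs $\{p,q\}$ such that, for
each $d\in D$, the value $d(p)+d(q)$ is the same for all pairs. Hence
$p+q$ is the same for all pairs, and $c$ is a cylinder.

If $c$ had distinct directions $v$ and $v'$, possibly including $0$, it
could be partitioned into quadruples $\{p,p+v,p+v',p+v+v'\}$. Two of
these would form an octad by (i).
\end{proof}

\begin{lem}\label{lem:recip}
Let $c$ be an irreducible word with direction $v$, and let $e\in D$
satisfy $|e|\le16$ and $e(v)=1$. Then $e$ is an irreducible word of
weight $16$, and its direction $v'$ satisfies $c(v')=1$.
\end{lem}
\begin{proof}
An octad with value $1$ at $v$ would meet $c$ in eight points, and so
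would lie in $c$. Hence all octads vanish at $v$, and $e$ is irreducible.
Suppose that $c(v')=0$. Then $c\cap e$ is a cylinder with direction $v'$.
Since $c$ is the disjoint union of $c\cap e$ and its translate by $v$,
it also has direction $v'$. Thus $v'=v$, contradicting $e(v')=0$.
\end{proof}

A codeword $d$ is \emph{short} if $0<|d|<n/2$. A \emph{root} is a short
word which is an octad or is irreducible. Every short word is a sum of
roots.

\begin{lem}\label{lem:fourier}
\begin{enumerate}
\item If $p\in H$ is not in $X$, then $c(p)=1$ for some root $c$.
\item If $X$ is not a cylinder and $0\ne v\in H_0$, then $c(v)=1$ for
some root $c$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f(p)$ be the multiplicity of $p$ in $X$. Then
$\sum_pf(p)(-1)^{d(p)}=n-2|d|$ for $d\in D$. We apply Fourier inversion
and combine the equal terms belonging to $d$ and $d+\allone$. This gives
\[
|D|\,f(p)=2n+2\sum_{d\text{ short}}(n-2|d|)(-1)^{d(p)}\qquad(p\in H).
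\]
If all roots vanish at $p$, the right side is positive. If all roots
vanish at $v$, then $f(p+v)=f(p)$ for all $p\in H$, and $X$ is a cylinder.
\end{proof}

\begin{prop}\label{prop:exists}
If $D$ is exceptional, then it has an irreducible root with nonzero
direction. In particular, $n=48$.
\end{prop}
\begin{proof}
Suppose that there is no such root. By Lemma~\ref{lem:shape}, every root
which contains a point of odd multiplicity is then a $3$-flat. In each
of the following cases we find a $4$-flat in $X$, which is a
contradiction.

\emph{Case 1: no root is a $3$-flat.}
Let $X_1$ be the set of points of odd multiplicity in $X$. It is nonempty
because $X$ is not a cylinder. All roots vanish on $X_1$, hence on its
affine span $A$, and so $A\subset X$ by Lemma~\ref{lem:fourier}(i).
By \eqref{eq:meet}, a product of three affine functions sums to zero
over $X_1$. If $\dim A\le3$, the indicator function on $A$ of a point of
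$X_1$ is such a product, and its sum is $1$. Thus $\dim A\ge4$.

\emph{Case 2: some root $o$ is a $3$-flat.}
Let $U$ be its translation space. By Lemma~\ref{lem:fourier}(ii), the
restrictions of the roots to $U$ span $U^*$. Choose roots $o_1,o_2$ with
linearly independent restrictions. Then
\[
|o\cap o_1|=|o\cap o_2|=4,\qquad|o\cap o_1\cap o_2|=2.
\]
The points of $o$ have multiplicity $1$, so $o_1$ and $o_2$ are
$3$-flats, and $|o_1\cap o_2|=4$ by \eqref{eq:meet}. The union
$o\cup o_1$ spans a $4$-flat $A$ and contains six points of $o_2$.
Six points of a $3$-flat span it, so $o_2\subset A$. Hence $A$ contains
the $14$ points of $o\cup o_1\cup o_2$, all of multiplicity $1$.

Suppose that $p\in A$ is not in $X$. By Lemma~\ref{lem:fourier}(i), some
root $c$ has $c(p)=1$. The set $B=\{q\in A\mid c(q)=1\}$ has at least
eight points, so $c$ contains at least six of the $14$ points. Thus $c$
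is a $3$-flat. It cannot contain all $14$ points, so $B$ is a $3$-flat as
well. Having six common points, $c$ and $B$ coincide. Then
$p\in c\subset X$, a contradiction. Hence $A\subset X$.
\end{proof}

\section{The structure of an exceptional code}\label{sec:array}

In this section $D$ is exceptional, so $n=48$. By
Proposition~\ref{prop:exists}, there is an irreducible word $c_1$ with
direction $v_1\ne0$. By Lemmas~\ref{lem:fourier}(ii) and~\ref{lem:recip},
there is an irreducible word $c_2$, with direction $v_2$, such that
$c_2(v_1)=c_1(v_2)=1$. Put $c_3=c_1+c_2$ and $v_3=v_1+v_2$. Then
$c_a(v_b)=1$ exactly when $a\ne b$. Define
\begin{align*}
H'&=\{p\in H\mid c_1(p)=c_2(p)=0\},\\
D'&=\{d\in D\mid d(v_1)=d(v_2)=0\}.
\end{align*}
We have $D=D'\oplus\langle c_1,c_2\rangle$ as vector spaces, and $D'$
restricts to the space of all affine functions on $H'$.

The space $H$ is the disjoint union of $H'$ and its three translates
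$H'+v_a$. Since $c_1$ and $c_2$ are cylinders, the parts of $X$ in these
three translates are translates of one another. So there are multisets
$Y=\{y_1,\dots,y_8\}$ and $Z$ in $H'$, with $|Z|=24$, such that
\[
X=Z\sqcup(Y+v_1)\sqcup(Y+v_2)\sqcup(Y+v_3).
\]
The word $c_a$ is the union of the two multisets $Y+v_b$ with $b\ne a$.
In particular $c_3$ has weight $16$ and direction $v_3$, and it is
irreducible by Lemma~\ref{lem:recip}.

\begin{exa}
In $\TT$ one can take $\delta(\{9,10\})$, $\delta(\{8,10\})$ and
$\delta(\{8,9\})$ for $c_1$, $c_2$ and $c_3$. Then $Z$ consists of the
$21$ edges on $\{1,\dots,7\}$ and the three extra coordinates.
\end{exa}

For $d\in D'$, put $w(d)=\{j\mid d(y_j)=1\}$ and $z(d)=|d\cap Z|$. Then
\begin{equation}\label{eq:weights}
|d|=3|w(d)|+z(d),\qquad|d+c_a|=16-|w(d)|+z(d)\quad(a=1,2,3).
\end{equation}
Let $\kappa$ be the order of the kernel of the linear map
$w:D'\to\FF_2^8$, and let $\mu$ be the largest multiplicity in $Y$.

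\begin{lem}\label{lem:Y}
Every $w(d)$ has even size, and no four of the $y_j$ with distinct
indices sum to zero. At most one point of $Y$ is repeated, $\mu\le3$,
and $|D'|=2^{8-\mu}\kappa$.
\end{lem}
\begin{proof}
The first claim follows from $|d\cap c_1|=2|w(d)|$ and \eqref{eq:meet}.
If four of the $y_j$ summed to zero, the corresponding pairs
$\{y_j+v_2,y_j+v_3\}$ would form an octad in $c_1$, by
Lemma~\ref{lem:shape}(i). In particular, $Y$ does not contain two
disjoint pairs of equal points. So at most one point is repeated, and
$\mu\le3$.

The dual of the code $w(D')$ consists of the sets $J$ with
$\sum_{j\in J}y_j=0$. These sets have even size, are closed under
complementation, and never have size $4$. They are therefore the empty
set, the $\binom\mu2$ pairs of indices of equal points, and the
complements of these. Their number is $2^\mu$.
\end{proof}

For $d\in D'$, both $d+c_1$ and its complement have value $1$ at $v_2$,
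so both have weight at least $16$ by Lemma~\ref{lem:recip}. By
\eqref{eq:weights}, it follows that $z(d)-|w(d)|\in\{0,8,16\}$. Put
\[
M=\{d\in D'\mid z(d)=|w(d)|\}.
\]
The difference $z(d)-|w(d)|$ is $0$ on $M$, is $16$ on $M+\allone$, and
is $8$ elsewhere. For $p\in H'$, let $g(p)$ be the multiplicity of $p$ in
$Z$ minus its multiplicity in $Y$. Then
\[
\sum_{p\in H'}g(p)(-1)^{d(p)}=16-2\bigl(z(d)-|w(d)|\bigr)\qquad(d\in D').
\]
Fourier inversion gives $|D'|\,g(p)=32\sum_{d\in M}(-1)^{d(p)}$, that is,
\begin{equation}\label{eq:g}
2^{3-\mu}\kappa\,g(p)=\sum_{d\in M}(-1)^{d(p)}\qquad(p\in H').
\end{equation}
We shall determine $M$ from this identity. Let $M_0$ be the set of
$d\in M$ with $d\cap Z=d\cap Y$. It contains $\allzero$.

\begin{lem}\label{lem:types}
Let $d\in M\setminus M_0$. Then either $|w(d)|=8$, or $w(d)$ is the
complement of a pair $\{j,l\}$ with $y_j\ne y_l$ and
\begin{equation}\label{eq:djl}
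d\cap Z=\{y_j+y_l+y_m\mid m\ne j,l\}.
\end{equation}
\end{lem}
\begin{proof}
The word $e=d+c_1$ has weight $16$ and $e(v_2)=e(v_3)=1$. By
Lemma~\ref{lem:recip}, it is irreducible and its direction $v'$ satisfies
$c_2(v')=c_3(v')=1$. Hence $v'=v_1+u$, where $c_1(u)=c_2(u)=0$. The parts
of $e$ in $H'$ and its three translates are
\[
d\cap Z,\qquad(d\cap Y)+v_1,\qquad
(Y\setminus d)+v_2,\qquad(Y\setminus d)+v_3.
\]
Translation by $v'$ interchanges the first two parts, and also the last
two. Therefore
\[
d\cap Z=(d\cap Y)+u,\qquad(Y\setminus d)+u=Y\setminus d.
\]
Since $d\notin M_0$, we have $u\ne0$, and $Y\setminus d$ splits into
pairs with difference $u$. By Lemma~\ref{lem:Y} there is at most one such
pair. If there is none, then $|w(d)|=8$. If $\{y_j,y_l\}$ is the pair,
then $u=y_j+y_l$.
\end{proof}

In the second case of the lemma, $d$ is determined by $\{j,l\}$, and we
denote it by $d_{jl}$. Let $\Gamma$ be the graph on $\{1,\dots,8\}$ whose
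edges are the pairs arising in this way, and let $|\Gamma|$ be its number
of edges. Call an index $j$ \emph{simple} if $y_j$ is not repeated in
$Y$. Both ends of an edge $\{j,l\}$ are simple, because $y_j\ne y_l$ and
$d_{jl}$ separates these two points from the rest of $Y$.

\begin{lem}\label{lem:graph}
\begin{enumerate}
\item If $\{j,l\}$ is an edge and $m\ne j,l$, then $y_m\notin Z$.
\item Any two edges of $\Gamma$ meet.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $d_{jl}(y_m)=1$. If $y_m\in Z$, then \eqref{eq:djl} gives
$y_m=y_j+y_l+y_{m'}$ with $m'\ne j,l$. For $m'=m$ this contradicts
$y_j\ne y_l$, and for $m'\ne m$ it contradicts Lemma~\ref{lem:Y}.

(ii) Suppose that $\{j,l\}$ and $\{j',l'\}$ are disjoint edges. Since
$d_{jl}(y_{j'}+y_{l'}+y_m)=d_{jl}(y_m)$, the word $d_{jl}$ contains
exactly four of the six points of $d_{j'l'}\cap Z$. So
$d=d_{jl}+d_{j'l'}$ has $z(d)=4$ and $w(d)=\{j,l,j',l'\}$. Thus $d\in M$,
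and $d\in M_0$ by Lemma~\ref{lem:types}. This gives $y_{j'}\in Z$,
contrary to (i).
\end{proof}

\begin{lem}\label{lem:star}
The edges of $\Gamma$ form a star joining one simple index to all other
simple indices. Moreover, $\kappa=1$, and $M$ consists of $\allzero$ and
the words $d_{jl}$.
\end{lem}
\begin{proof}
Let $M_8$ be the set of $d\in M\setminus M_0$ with $|w(d)|=8$. It lies in
the coset $\allone+\ker w$ and does not contain $\allone$, so
$|M_8|\le\kappa-1$.

Suppose that $g(y_m)<0$. Every $d\in M_0$ vanishes at $y_m$, since
$d(y_m)=1$ would force $g(y_m)=0$. Every $d\in M_8$ has value $1$ there,
and $d_{jl}(y_m)=0$ exactly when $m\in\{j,l\}$. Hence \eqref{eq:g} gives
\begin{equation}\label{eq:count}
\begin{aligned}
|\Gamma|-2\deg m&=2^{3-\mu}\kappa\,|g(y_m)|+|M_0|-|M_8|\\
&\ge\bigl(2^{3-\mu}|g(y_m)|-1\bigr)\kappa+|M_0|+1.
\end{aligned}
\end{equation}
Such an index $m$ exists. Otherwise $Y\subset Z$, and removing $Y$ from
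$Z$ leaves $16$ points which meet each word of $d+\langle c_1,c_2\rangle$,
for $d\in D'$, in $z(d)-|w(d)|$ points. This number is divisible by $8$,
so $D$ would not be exceptional. It now follows from \eqref{eq:count}
that $\Gamma$ has an edge.

Choose $m$ outside some edge and such that $y_m$ has multiplicity $\mu$
in $Y$. This is possible because only simple indices lie on edges.
Lemma~\ref{lem:graph}(i) gives $g(y_m)=-\mu$. Put $t=2^{3-\mu}\mu$, so
that $t=4,4,3$ for $\mu=1,2,3$. Then \eqref{eq:count} becomes
\begin{equation}\label{eq:tight}
|\Gamma|-2\deg m\ge(t-1)\kappa+|M_0|+1\ge t+1.
\end{equation}
So $\Gamma$ has at least four edges. By Lemma~\ref{lem:graph}(ii), they
form a star.

If $\mu=1$, we may now take $m$ to be a leaf, and the left side of
\eqref{eq:tight} is at most $7-2=5$. If $\mu=2$ or $3$, there are $8-\mu$
simple indices, and the left side is at most $5$ or $4$, respectively.
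In each case this bound is $t+1$, and it is attained only if the star
contains all simple indices. Thus equality holds throughout
\eqref{eq:tight}. This gives $\kappa=|M_0|=1$, and so $M_8=\emptyset$.
\end{proof}

\begin{prop}\label{prop:T10}
An exceptional code is equivalent to $\TT$.
\end{prop}
\begin{proof}
Number the $y_j$ so that $8$ is the centre of the star, and put
$D''=\{d\in D'\mid d(y_8)=0\}$. Then
$D=D''\oplus\langle c_1,c_2\rangle\oplus\langle\allone\rangle$ as vector
spaces. By Lemma~\ref{lem:star}, $M\subset D''$. So for $d\in D''$ we
have $z(d)=|w(d)|$ if $d\in M$, and $z(d)=|w(d)|+8$ otherwise.

We claim that $d\in D''$ lies in $M$ exactly when $|w(d)|$ is $0$ or $6$.
Necessity is clear. For sufficiency, recall that $w$ is injective, since
$\kappa=1$. If $|w(d)|=0$, then $d=\allzero$. If $|w(d)|=6$, then $w(d)$
is the complement of a pair $\{l,8\}$. The index $l$ is simple, because
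$8$ is simple and $d$ separates $y_l$ from the other six points. So
$\{l,8\}$ is an edge, and $d=d_{l8}$. This proves the claim.

For $d\in D''$, equation \eqref{eq:weights} now gives the following
weights.
\[
\begin{array}{c|cccc}
|w(d)|&0&2&4&6\\\hline
z(d)&0&10&12&6\\
|d|&0&16&24&24\\
|d+c_a|&16&24&24&16
\end{array}
\]
Here $w(d)\subset\{1,\dots,7\}$. Define a linear map $D\to\TT$ by
\begin{gather*}
d\mapsto\delta(w(d))\quad(d\in D''),\\
c_1\mapsto\delta(\{9,10\}),\qquad c_2\mapsto\delta(\{8,10\}),\qquad
\allone\mapsto\allone.
\end{gather*}
Since $|\delta(S)|=0,16,24,24,16$ for $|S|=0,2,4,6,8$, the table shows
that this map preserves weights. By (R3), $D$ is equivalent to a subcode
of $\TT$. As $D$ is maximal, this subcode is $\TT$ itself.
\end{proof}

\section{Classification of maximal triply even codes of length $48$}
\label{sec:classification}

We can now prove the theorem of Betsumiya and Munemasa. The lengths $16$
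and $32$ are included for the sake of the induction.

\begin{thm}\label{thm:main}
Let $n\in\{16,32,48\}$. A code of length $n$ is a maximal triply even
code if and only if it is equivalent to $\teD(C)$ for a doubly even
self-dual code $C$ of length $n/2$, or $n=48$ and it is equivalent to
$\TT$. In particular, there are exactly ten maximal triply even codes of
length $48$ up to equivalence.
\end{thm}
\begin{proof}
The listed codes are maximal by Proposition~\ref{prop:examples}.
Conversely, let $D$ be maximal. If $D$ is exceptional, then $n=48$ and
$D\cong\TT$, by Propositions~\ref{prop:exists} and~\ref{prop:T10}.
Otherwise Lemma~\ref{lem:reduce} shows that $D$ is a generalized
doubling, or a direct sum of maximal triply even codes of lengths $16$
and $n-16$. In the latter case both summands are generalized doublings by
induction on $n$, and so is $D$ by \eqref{eq:sum}.

It remains to count the codes of length $48$, using (R4). The code $\TT$
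has dimension $9$. The code $\teD(C)$ has dimension $12+k$, where $k$ is
the number of indecomposable components of $C$. So only the seven codes
with $k=1$ have to be distinguished from one another. For these, the
octads of $\teD(C)$ are the words $(x|x)$ with $x\in C$ and $|x|=4$,
because every word $(x|x+\allone)$ has weight $24$. By (R4), the seven
codes have different numbers of octads.
\end{proof}

\end{document}
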